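\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathsf b}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RT}{\mathrm{RT}_\hbar}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tor}{Tor}
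\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[The KLV partition function by Laplace's method]{The Kashaev--Luo--Vartanov Partition Function\\ by Laplace's Method:\\ Short proofs of the asymptotic and squared norm formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wong recently proved two theorems on the Kashaev--Luo--Vartanov (KLV) partition function of an ideally triangulated cusped 3-manifold. It is a weighted squared norm of a Reshetikhin--Turaev type function. For a geometric triangulation, complete or not, its semiclassical asymptotics are given by the volume and the adjoint Reidemeister torsion.

We give short proofs of both theorems. The asymptotic formula follows from Laplace's method, applied to the defining integral at the zero state. The squared norm formula follows separately from Fubini's theorem. The proofs also determine the normalizing constants, and the constant in the asymptotic formula is $1$.
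\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The partition function $W_\B(X,\alpha)$ of Kashaev, Luo and Vartanov \cite{KLV} is an integral over real variables placed on the edges of a triangulation $X$ with an angle structure $\alpha$. It was proposed as a Turaev--Viro type companion to the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK}. This analogy and the volume conjectures \cite{Ka,MM,AK} lead to two predictions. First, $W_\B$ should be a squared norm. Second, its decay as $\hbar=(\B+\B^{-1})^{-2}$ tends to $0$ should be governed by hyperbolic volume and adjoint torsion. For cusped 3-manifolds, Wong confirmed both \cite[Theorems 1.1 and 1.4]{W}.

In \cite{W} the second result, which is the main one, is derived from the first. The squared norm formula turns $W_\B$ into a contour integral of dimension $2N-k$, where $N$ counts tetrahedra and $k$ counts cusps. Its saddle point is studied through seven potential functions, and the 1-loop term is found by comparing their Hessians.

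We show that this transformation is unnecessary. The integrand that defines $W_\B$ is a product of double sine functions of the dihedral angles, and the state shifts each angle by an imaginary amount. When $\alpha$ is geometric, the zero state is already the saddle point, and the original domain of integration needs no deformation. Three elementary facts then give the asymptotics.
\begin{itemize}
\item To leading order, the modulus of the integrand peaks at the zero state, by the law of cosines.
\item The phase is stationary there, by the law of sines and the edge equations.
\item The Hessian is the real part of a Hermitian form whose imaginary part is the Neumann--Zagier symplectic form. Its determinant is therefore a minor of one Gram matrix.
\end{itemize}
The squared norm formula has a separate explanation: the integrand is the autocorrelation of a single function on $\RR^N$.

\subsection{Main results}
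Let $M$ be a compact connected oriented 3-manifold whose boundary consists of tori $\mathbb T_1,\dots,\mathbb T_k$, with $k\ge1$. Let $X$ be an ideal triangulation with tetrahedra $T_1,\dots,T_N$ and edges $e_1,\dots,e_N$. By a \emph{quad} we mean a pair of opposite edges of a tetrahedron, and $q\mapsto q'\mapsto q''$ denotes the counterclockwise cyclic order of quads. A \emph{quad type} singles out a quad $q_j$ in each $T_j$. The quads $q_j,q_j',q_j''$ carry the shapes $z_j$, $z_j'=1/(1-z_j)$ and $z_j''=1-1/z_j$. If $\gamma$ is an edge or a peripheral curve, its logarithmic holonomy is
\[
\mathrm H_\gamma(\bz)=G_\gamma\Log\bz+G'_\gamma\Log\bz'+G''_\gamma\Log\bz''.
\]
The integer row vectors $G_\gamma,G'_\gamma,G''_\gamma$ count the corners around the edge, or the corners to the left of the curve minus those to its right. The edge equations are $\mathrm H_e(\bz)=2\pi i$. Put $A_\gamma=G_\gamma-G'_\gamma$ and $B_\gamma=G''_\gamma-G'_\gamma$.

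Choose simple closed curves $l_i,m_i\subset\mathbb T_i$ with $m_i\cdot l_i=1$, and write $\bl=(l_1,\dots,l_k)$. Number the edges so that the rows $(A_e\ B_e)$ of $e_1,\dots,e_{N-k}$ are independent. Let $\bA,\bB$ be the $N\times N$ matrices with rows $A_\gamma,B_\gamma$ for $\gamma=e_1,\dots,e_{N-k},l_1,\dots,l_k$. Let $\bC$ be the $N\times k$ matrix that counts the ends of each edge at each cusp. Its last $k$ rows form a square matrix $\bC_0$, and we put $d=|\det\bC_0|$.

An \emph{angle structure} $\alpha$ gives each quad a positive angle, with sum $\pi$ in each tetrahedron and sum $2\pi$ around each edge. We write $a_j,a_j',a_j''$ for the angles of $q_j,q_j',q_j''$. Replacing logarithms by angles in $\mathrm H_\gamma$ gives the \emph{angular holonomy} of $\gamma$. Let $\lambda(\alpha),\mu(\alpha)\in\RR^k$ list the angular holonomies of the $l_i$ and of the $m_i$. Finally, fix a \emph{strong flattening}. This is an integer-valued function $f$ on quads such that $\pi f$ satisfies the linear equations of an angle structure and has no peripheral angular holonomy. One exists by \cite{N}.

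\begin{theorem}[cf.\ {\cite[Theorem 1.1]{W}}]\label{thm:norm}
Suppose that $X$ admits an angle structure, and choose a quad type for which $\bB$ is invertible. The function $\RT$ of Definition \ref{def:RT} does not depend on the angle structure, on the choice of independent edges, or on the representatives of the $l_i$. It has the following properties, where $\kappa(\alpha)\in\RR^k$ is a linear function of $\lambda(\alpha)$ and $\mu(\alpha)$.
\begin{enumerate}
\item For every angle structure $\alpha$,
\[
W_\B(X,\alpha)=\frac{d\,(4\pi\sqrt\hbar)^k}{|\det\bB|}\int_{\RR^k+i\kappa(\alpha)}\Big|\RT(x)\,e^{\frac{x\cdot\lambda(\alpha)}{4\pi\hbar}}\Big|^2dx .
\]
Hence $W_\B(X,\alpha)$ is determined by the peripheral angular holonomies of $\alpha$.
\item Suppose that $X$ is FAMED for $l_1$ in the sense of \cite{BAW}, with the quad type given by its ordering and with face adjacency matrix $\mathcal A$. Then, up to a phase, the Andersen--Kashaev partition function is
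\[
\mathcal Z_\hbar(X,\alpha)=\frac1{|\det\mathcal A|}\int_{\RR+i\kappa(\alpha)}\RT(x)\,e^{\frac{x\lambda(\alpha)}{4\pi\hbar}}dx .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
A quad type with $\bB$ invertible always exists \cite[Lemma A.3]{DG}. We define $\RT$ by the formula of \cite[Definition 3.1]{W}. As observed there, for FAMED triangulations this is the formula \cite[(4.5)]{BAW} that defines the Jones function. The phase and the constant in (2) are not displayed in \cite{W}. The constant in (1) is stated there to be independent of $\hbar$. That holds for the rescaled function $\hbar^{k/4}\RT$, while $\RT$ itself requires the factor shown.
\end{remark}

The main theorem is the following.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{W}}]\label{thm:asymp}
Let $\bxi\in\CC^k$. Suppose that $\bz$ satisfies the edge equations, that $\mathrm H_{l_i}(\bz)=\xi_i$ for all $i$, and that $\im z_j>0$ for all $j$. Let $\alpha$ be the angle structure and $\rho\colon\pi_1(M)\to\mathrm{PSL}(2;\CC)$ the representation determined by $\bz$. Then, as $\hbar\to0$,
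\[
W_\B(X,\alpha)=\exp\Big(\frac i\pi R\Big)\,\frac{\exp\big(-\frac1{\pi\hbar}\Vol(M;\bl,\bxi)\big)}{\sqrt{\det(\im\bT)\,|\Tor(M,\rho,\bl)|^2}}\,\big(1+O(\hbar)\big),
\]
where
\begin{itemize}
\item $\Vol(M;\bl,\bxi)=\sum_jD(z_j)$, with $D$ the Bloch--Wigner dilogarithm;
\item $\Tor(M,\rho,\bl)$ is Porti's adjoint Reidemeister torsion \cite{P};
\item $\bT=(\partial\mathrm H_{m_i}/\partial\mathrm H_{l_j})$ is computed at $\bz$ on the solution space of the edge equations; and
\item $R$ is independent of $\hbar$ and is given by the following formula, in which $q$ runs over all $3N$ quads:
\[
iR=2\Vol(M;\bl,\bxi)+\sum_q\big(\alpha(q)-\pi f(q)\big)\log\big(2\sin\alpha(q)\big).
\]
\end{itemize}
\end{theorem}

By Theorem \ref{thm:norm}(1), the same expansion holds for every angle structure with the peripheral angular holonomies of $\alpha$.

\begin{remark}
To compare $R$ with \cite[Proposition 3.20]{W}, put
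\[
R_1=-\tfrac12(\Log\bz-i\pi\mathbf f)\cdot(\Log\bz''+i\pi\mathbf f'')+\sum_j\mathrm{Li}_2(1/z_j),
\]
where $\mathbf f=(f_j)$ and $\mathbf f''=(f''_j)$ list the values of $f$ on the $q_j$ and the $q_j''$. The law of sines and the identity $\im\mathrm{Li}_2(1/z_j)=a_j''\log|z_j|-D(z_j)$ give $R=R_1-\overline{R_1}$. Modulo $\pi^2\mathbb Z$, the formula in \cite{W} has the same terms, but two terms of its conjugate half are printed with the opposite sign.
\end{remark}

\begin{remark}
Apart from classical facts, we quote the symplectic relations of Neumann and Zagier and the 1-loop formula of Ming and Wu (Theorems \ref{thm:NZ} and \ref{thm:MW}). Both are also inputs of \cite{W}. As there, the 1-loop formula serves only to identify the Dimofte--Garoufalidis invariant with the torsion.

The cotangent determinant and the powers of sines in Section \ref{sec:asymp} appear in the stationary phase analysis of the meromorphic 3D-index by Hodgson, Kricker and Siejakowski \cite{HKS}. They relate these quantities to the 1-loop invariant at the complete structure of a one-cusped manifold. Ming and Wu \cite[Theorem 1.3]{MW} make a similar comparison of real and complex Jacobians at the complete structure, for any number of cusps. Proposition \ref{prop:hess} is a version of this identity for all positive solutions, and we prove it directly. Its nondegeneracy statement goes back to \cite{NZ} and Choi \cite{C}. For a related integral over edge variables, Liu, Ming, Sun, Wu and Yang \cite{LMSWY} obtain the volume as the decay rate and announce analogues of both theorems.
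\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} gives the definitions and the quoted results. Theorem \ref{thm:norm} is proved in Section \ref{sec:RT}. Theorem \ref{thm:asymp} is proved in Section \ref{sec:asymp}, which does not use Section \ref{sec:RT}.

\section{Preliminary}\label{sec:prelim}

\subsection{The KLV partition function}
Let $\B>0$ and $\epsilon=\B^2/(1+\B^2)$, so that $\hbar=\epsilon(1-\epsilon)$. We regard the hyperbolic gamma function of \cite{KLV}, also called the double sine function, as a function of a complex angle, $S(w)=\gamma^{(2)}\big((\B^2+1)w/\pi;\B^2,1\big)$. After a rescaling of the variable, its standard integral representation for $0<\re w<\pi$ reads
\begin{equation}\label{eq:S}
\log S(w)=\int_{\RR+i0}\frac{\sinh(ct)\,dt}{4t\sinh(\epsilon t)\sinh((1-\epsilon)t)},\qquad c=1-\frac{2w}\pi .
\end{equation}

A \emph{state} $s\in\RR^N$ assigns a real number $s(e)$ to each edge. For a quad $q$, let $s(q)$ be the sum of $s$ over its two edges, and put $Y_q(s)=s(q')-s(q'')$. In terms of the vectors $p=\sum_es(e)A_e^\top$ and $r=\sum_es(e)B_e^\top$,
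\begin{equation}\label{eq:Y}
\big(Y_{q_j},Y_{q_j'},Y_{q_j''}\big)=(-r_j,\ r_j-p_j,\ p_j).
\end{equation}

\begin{definition}[\cite{KLV}]
The Boltzmann weight and the partition function of $(X,\alpha)$ are
\[
\mathcal B(s)=\prod_qS\big(\alpha(q)+i\pi\sqrt\hbar\,Y_q(s)\big),\qquad
W_\B(X,\alpha)=\int_{\RR^N}\mathcal B(s)\,\delta(\mathbf Ks)\,ds,
\]
where the \emph{gauge fixing} $\mathbf K$ is any real $k\times N$ matrix with $\mathbf K\bC=\Id_k$.
\end{definition}

The integral converges absolutely and is independent of $\mathbf K$ \cite[Theorem 1]{KLV}. Reversing the cyclic order of the quads only replaces $s$ by $-s$.

Section \ref{sec:RT} also uses three classical properties of Faddeev's quantum dilogarithm
\[
\Phi_\B(z)=\exp\int_{\RR+i0}\frac{e^{-2izt}\,dt}{4t\sinh(\B t)\sinh(t/\B)};
\]
see \cite{FKV,AK}. The first is the inversion relation $\Phi_\B(z)\Phi_\B(-z)=\Phi_\B(0)^2e^{\pi iz^2}$, where $|\Phi_\B(0)|=1$. The second is that
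\[
\varphi_j(t)=e^{a_j''t/\sqrt\hbar}\,\Phi_\B\Big(t+\frac{i(\pi-a_j)}{2\pi\sqrt\hbar}\Big)
\]
decays exponentially as $t\to\pm\infty$, locally uniformly in the angles. The third is the Ramanujan integral, in the form given at the start of \cite[Section 4]{KLV}. It says that, with the notation \eqref{eq:Y}, the product of the three factors of $\mathcal B(s)$ that belong to $T_j$ equals
\begin{equation}\label{eq:ram}
\int_\RR\varphi_j(t-r_j/2)\,\overline{\varphi_j(t+r_j/2)}\,e^{2\pi ip_jt}\,dt .
\end{equation}

\subsection{Neumann--Zagier matrices and gauge fixing}
Put $\omega(\gamma,\gamma')=A_\gamma B_{\gamma'}^\top-B_\gamma A_{\gamma'}^\top$.

\begin{theorem}[\cite{NZ,N}]\label{thm:NZ}
The matrix $\bC$ has rank $k$, and its columns span the linear relations among the $N$ edge rows $(A_e\ B_e)$. Moreover, $\omega(\gamma,\gamma')=0$ if $\gamma$ or $\gamma'$ is an edge, and $\omega(\gamma,\gamma')=2\,\gamma\cdot\gamma'$ if both are peripheral curves.
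\end{theorem}

The last formula fixes our sign convention for intersection numbers. Let $\bA_m,\bB_m$ be the $k\times N$ matrices with rows $A_{m_i},B_{m_i}$. The theorem shows that $(\bA\ \bB)$ has rank $N$ and that
\begin{equation}\label{eq:NZ}
\bA\bB^\top-\bB\bA^\top=0,\qquad \bA_m\bB^\top-\bB_m\bA^\top=(0\ \ 2\,\Id_k).
\end{equation}

If $\bC_0g=0$, then $\bC g$ is a relation among the independent edges, so $g=0$. We may therefore take $\mathbf K=(0\ \ \bC_0^{-1})$. Identifying $\RR^{N-k}$ with the states that vanish on the last $k$ edges, we get
\begin{equation}\label{eq:W}
W_\B(X,\alpha)=d\int_{\RR^{N-k}}\mathcal B(s)\,ds .
\end{equation}

\subsection{The 1-loop invariant}
Put $\bJ=\bA\diag(z_j'')+\bB\diag(z_j^{-1})$. Since
\begin{equation}\label{eq:dH}
d\mathrm H_\gamma=\sum_j\big(A_{\gamma,j}\,z_j''+B_{\gamma,j}\,z_j^{-1}\big)\frac{dz_j}{z_j-1},
\end{equation}
this is the Jacobian of $(\mathrm H_{e_1},\dots,\mathrm H_{e_{N-k}},\mathrm H_{l_1},\dots,\mathrm H_{l_k})$ with rescaled columns.

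Let $\mathfrak g$ be $\mathfrak{sl}_2(\CC)$ with the adjoint action of a representation $\rho$. Suppose that $\rho$ is irreducible, that it lies on a $k$-dimensional component of the character variety, and that each $\pi_1(\mathbb T_i)$ fixes a nonzero vector $I_i\in\mathfrak g$ which is unique up to scale. Then $\rho$ is called \emph{$\bl$-regular} if the classes $I_i\otimes l_i$ form a basis of $H_1(M;\mathfrak g)$. The following formula was conjectured by Dimofte and Garoufalidis \cite{DG}.

\begin{theorem}[{\cite[Theorem 1.1]{MW}}]\label{thm:MW}
Suppose that $M$ is hyperbolic and that some shapes on $X$ realize its discrete faithful representation. If $\bz$ solves the edge equations and its representation $\rho$ is $\bl$-regular, then
\[
\Tor(M,\rho,\bl)=\pm\frac{\det\bJ}{d}\prod_jz_j^{f_j''}(z_j'')^{-f_j}.
\]
\end{theorem}

In \cite{MW} the first factor is written as $\det\left(\begin{smallmatrix}\bJ_e&\bC\\ \bJ_l&0\end{smallmatrix}\right)/\det(\bC^\top\bC)$, where $\bJ_e$ has a row for every edge and $\bJ_l$ has one for every $l_i$. To convert, replace the last $k$ edge rows by $\bC^\top(\bJ_e\ \ \bC)=(0\ \ \bC^\top\bC)$. This multiplies the determinant by $\det\bC_0$, and the result is $\pm\det\bJ\,\det(\bC^\top\bC)$.

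\section{The squared norm formula and the Reshetikhin--Turaev type function}\label{sec:RT}

In this section $\bB$ is invertible. By \eqref{eq:NZ}, the matrix $\bQ=\bB^{-1}\bA$ is symmetric. For $t\in\RR^N$ put
\[
F(t)=e^{-\pi i\,t^\top\bQ t}\prod_j\varphi_j(t_j).
\]

\begin{proposition}\label{prop:fubini}
We have
\[
W_\B(X,\alpha)=d\,|\det\bB|\int_{\RR^k}\Big|\int_{\RR^{N-k}}F\big(\bB^\top(s,u)\big)\,ds\Big|^2du .
\]
\end{proposition}

\begin{proof}
For $s\in\RR^{N-k}$ we have $r=\bB^\top(s,0)$ and $p=\bA^\top(s,0)=\bQ r$. So \eqref{eq:ram} gives
\[
\mathcal B(s)=\int_{\RR^N}F(t-r/2)\,\overline{F(t+r/2)}\,dt=\int_{\RR^N}F(t)\,\overline{F\big(t+\bB^\top(s,0)\big)}\,dt .
\]
Substitute $t=\bB^\top(\tilde s,u)$ and insert the result in \eqref{eq:W}. Fubini's theorem applies because $F$ decays exponentially.
\end{proof}

It remains to move $\alpha$ from the integrand to the contour. Write $\ba=(a_j)$, $\ba''=(a_j'')$, $\bpi=(\pi,\dots,\pi)$ and $\nu=\pi(\bA\mathbf f+\bB\mathbf f'')$. The equations satisfied by $\alpha$ and $f$ give
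\begin{equation}\label{eq:angles}
\bA\ba+\bB\ba''=\nu+(0,\lambda(\alpha)),\qquad \bA_m(\ba-\pi\mathbf f)+\bB_m(\ba''-\pi\mathbf f'')=\mu(\alpha).
\end{equation}
Let $\mathbf M=(0\ \ 2\,\Id_k)(\bB^\top)^{-1}$. By \eqref{eq:NZ} we have $\mathbf M=\bA_m-\bB_m\bQ$. Hence, by \eqref{eq:angles},
\[
\kappa(\alpha):=\mathbf M(\pi\mathbf f-\ba)=\bB_m\bB^{-1}(0,\lambda(\alpha))-\mu(\alpha).
\]
In particular, the vector $n:=\mathbf M(\bpi-\pi\mathbf f)=\mathbf M(\bpi-\ba)-\kappa(\alpha)$ depends on neither $\alpha$ nor $f$.

\begin{definition}[\cite{W}]\label{def:RT}
For an angle structure $\alpha$ and $x\in\RR^k+i\kappa(\alpha)$, put
\[
\RT(x)=\frac1{(2\pi\sqrt\hbar)^N}\int_{\RR^N+i(\bpi-\ba)}\delta(\mathbf M\tau-in-x)\,E(\tau)\,d\tau,
\]
where
\[
E(\tau)=\exp\Big(-\frac{i\,\tau^\top\bQ\tau}{4\pi\hbar}+\frac{\tau\cdot(\bB^{-1}\nu-\bQ\bpi)}{2\pi\hbar}\Big)\prod_j\Phi_\B\Big(\frac{\tau_j}{2\pi\sqrt\hbar}\Big).
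\]
The argument of $\delta$ is real, so this is an ordinary integral over an affine subspace of dimension $N-k$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Put $\tau=2\pi\sqrt\hbar\,t+i(\bpi-\ba)$. Up to an imaginary constant,
\[
-\pi i\,t^\top\bQ t+\frac{\ba''\cdot t}{\sqrt\hbar}=-\frac{i\,\tau^\top\bQ\tau}{4\pi\hbar}+\frac{\tau\cdot(\ba''+\bQ\ba-\bQ\bpi)}{2\pi\hbar}.
\]
By \eqref{eq:angles}, $\ba''+\bQ\ba=\bB^{-1}\nu+\bB^{-1}(0,\lambda(\alpha))$. So $F(t)$ is a constant phase times $E(\tau)\,e^{\mathbf M\tau\cdot\lambda(\alpha)/4\pi\hbar}$. For $t=\bB^\top(s,u)$ we have $\mathbf M\tau-in=4\pi\sqrt\hbar\,u+i\kappa(\alpha)$. Calling this vector $x$, we obtain
\begin{equation}\label{eq:RTF}
\RT(x)\,e^{\frac{x\cdot\lambda(\alpha)}{4\pi\hbar}}=\frac{e^{i\theta}\,|\det\bB|}{(4\pi\sqrt\hbar)^k}\int_{\RR^{N-k}}F\big(\bB^\top(s,u)\big)\,ds,
\end{equation}
where $\theta\in\RR$ does not depend on $x$. Thus $\RT$ converges absolutely, and Proposition \ref{prop:fubini} becomes the formula in (1).

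Suppose two angle structures have the same $\kappa$. The two contours for $\RT(x)$ are then parallel in the complex affine space $\mathbf M\tau=x+in$. The contours between them also come from angle structures, and $E$ decays exponentially and uniformly on these. By Cauchy's theorem, $\RT(x)$ is independent of $\alpha$.

A change of the independent edges, or of the representatives of the $l_i$, multiplies $(\bA\ \bB)$ on the left by an invertible matrix $\left(\begin{smallmatrix}\ast&0\\ \ast&\Id_k\end{smallmatrix}\right)$. This preserves $\bQ$, $\bB^{-1}\nu$ and $\mathbf M$, and therefore $\RT$.

For (2), let $\mathcal E=\diag(\varepsilon_j)$ record the signs of the ordered tetrahedra. Let $c_j$ be $a_j'$ if $\varepsilon_j=1$ and $a_j''$ if $\varepsilon_j=-1$. By definition \cite{AK,BAGPN,BAW}, up to a phase,
\[
\mathcal Z_\hbar(X,\alpha)=\int_{\RR^N}\mathcal K(t)\prod_je^{c_jt_j/\sqrt\hbar}\,\Phi_\B\Big(t_j-\frac{i\varepsilon_j(\pi-a_j)}{2\pi\sqrt\hbar}\Big)^{-\varepsilon_j}dt .
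\]
The FAMED conditions \cite[Definition 1.1]{BAW} say that $\mathcal A$ is invertible and that the kinematical kernel is
\[
\mathcal K(t)=|\det\mathcal A|^{-1}\exp\Big(-\pi i\,(\mathcal Et)^\top\big(\bQ-\tfrac12(\Id_N+\mathcal E)\big)\mathcal Et\Big).
\]
Replace $t$ by $-\mathcal Et$. The $j$-th factor of the product becomes $\varphi_j(t_j)$ if $\varepsilon_j=-1$. If $\varepsilon_j=1$, the inversion relation turns it into a constant phase times $e^{-\pi it_j^2}\varphi_j(t_j)$. So $\mathcal Z_\hbar(X,\alpha)$ is a phase times $|\det\mathcal A|^{-1}\int_{\RR^N}F$. Integrating \eqref{eq:RTF} over $x$ gives (2).
\end{proof}

\section{Asymptotics of the partition function}\label{sec:asymp}

From now on $\bz$, $\alpha$ and $\rho$ are as in Theorem \ref{thm:asymp}, and the quad type is arbitrary. Put $\sigma(q)=\log(2\sin\alpha(q))$. By the law of sines, the shape $z(q)$ of a quad $q$ satisfies
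\begin{equation}\label{eq:sines}
\log|z(q)|=\sigma(q')-\sigma(q'').
\end{equation}
Let $\Lambda(w)=-\int_0^w\log(2\sin v)\,dv$ be the Lobachevsky function, continued holomorphically to $0<\re w<\pi$. Recall that $\Vol(M;\bl,\bxi)=\sum_q\Lambda(\alpha(q))$.

\subsection{Stirling's formula for the double sine}
We need the familiar semiclassical limit of $S$ with an error that is uniform in $\im w$.

\begin{lemma}\label{lem:stirling}
On each strip $\eta\le\re w\le\pi-\eta$ with $\eta>0$ we have, uniformly,
\[
\log S(w)=-\frac{\Lambda(w)}{\pi\hbar}+h(w)+O(\hbar),\qquad h(w)=\frac2\pi\Lambda(w)+\Big(\frac w\pi-\frac12\Big)\log(2\sin w).
\]
Moreover, $h'$ is bounded on the strip.
\end{lemma}

\begin{proof}
The function $L(t)=\coth t-1/t$ vanishes at $0$, and $L''$ is bounded on $\RR$. Hence $L(x)+L(y)-L(x+y)=O(|xy|)$ for real $x,y$. Since $\epsilon(1-\epsilon)=\hbar$,
\[
\frac{\sinh t}{\sinh(\epsilon t)\sinh((1-\epsilon)t)}=\coth(\epsilon t)+\coth((1-\epsilon)t)=\frac1{\hbar t}+L(t)+O(\hbar t^2)
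\]
for real $t$. Insert this in \eqref{eq:S}. The integrands that come from the last two terms are regular at $0$, so they can be integrated along $\RR$, where $|\sinh ct|\le\cosh(t\re c)$. We get $\log S=I/\hbar+h_0+O(\hbar)$ uniformly on the strip, with
\[
I(w)=\int_{\RR+i0}\frac{\sinh ct}{4t^2\sinh t}\,dt,\qquad h_0(w)=\int_\RR\frac{L(t)\sinh ct}{4t\sinh t}\,dt .
\]
Differentiation under the integral sign shows that $h_0'$ is bounded on the strip. For real $w$, the residues at $t=\pi in$ give
\[
I(w)=-\sum_{n\ge1}\frac{\sin2nw}{2\pi n^2}=-\frac{\Lambda(w)}\pi,
\]
so $I=-\Lambda/\pi$ everywhere. Finally, integrate by parts along $\RR+i0$, using $(1/\sinh t)'=-\coth t/\sinh t$. This gives $h_0=(w-\frac\pi2)I'-2I=h$.
\end{proof}

\subsection{The potential function and its Hessian}
By Lemma \ref{lem:stirling}, the potential function of \eqref{eq:W} is
\[
\Psi(s)=\frac1\pi\sum_q\Big(\Lambda\big(\alpha(q)+i\pi Y_q(s)\big)-\Lambda\big(\alpha(q)\big)\Big),\qquad s\in\RR^{N-k}.
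\]
Its linear term at $0$ vanishes. Indeed, by \eqref{eq:sines} and the edge equations, that term is
\[
-i\sum_qY_q(s)\,\sigma(q)=i\sum_qs(q)\log|z(q)|=i\sum_es(e)\re\mathrm H_e(\bz)=0 .
\]
Since $\Lambda''=-\cot$, we have
\begin{equation}\label{eq:taylor}
\Psi(s)=\frac\pi2\,s^\top\Gamma_0s+O(|s|^3),\qquad s^\top\Gamma_0s=\sum_q\cot\alpha(q)\,Y_q(s)^2,
\end{equation}
where the second formula defines the real symmetric matrix $\Gamma_0$.

\begin{proposition}\label{prop:hess}
The matrix $\bJ$ is invertible, so the $\mathrm H_{l_i}$ are local coordinates at $\bz$ on the solution space of the edge equations. The matrices $\Gamma_0$ and $\im\bT$ are positive definite, and
\[
\det\Gamma_0=\frac{\det(\im\bT)\,|\det\bJ|^2}{2^k\prod_j\im z_j''}.
\]
\end{proposition}

\begin{proof}
For a tetrahedron with shape $z$ and angles $a,a',a''$, define a real linear isomorphism $\zeta\colon\RR^2\to\CC$ by
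\[
\zeta(p,r)=\frac{pz''+rz^{-1}}{\sqrt{\im z''}}=\frac{(p-r)z''+r}{\sqrt{\im z''}}.
\]
Then
\begin{align}
|\zeta(p,r)|^2&=r^2\cot a+(r-p)^2\cot a'+p^2\cot a'',\label{eq:real}\\
\im\big(\zeta(p,r)\,\overline{\zeta(\tilde p,\tilde r)}\big)&=p\tilde r-r\tilde p.\label{eq:imag}
\end{align}
The second identity is immediate. It suffices to check the first at $(1,0)$, $(1,1)$ and $(0,1)$. There, by \eqref{eq:sines}, both sides equal $\frac{\sin a}{\sin a'\sin a''}$, $\frac{\sin a'}{\sin a\sin a''}$ and $\frac{\sin a''}{\sin a\sin a'}$ respectively.

Apply these maps, one tetrahedron at a time, to the rows of $(\bA\ \bB)$ and of $(\bA_m\ \bB_m)$. We get the matrix $\bP=\bJ\diag(\im z_j'')^{-1/2}$ and a $k\times N$ matrix $\bP_m$. By \eqref{eq:imag}, the relations \eqref{eq:NZ} become
\[
\im(\bP\bP^*)=0,\qquad\im(\bP_m\bP^*)=(0\ \ 2\,\Id_k).
\]
So $\Gamma=\bP\bP^*$ is real. It is positive definite because the rows of $\bP$ are independent over $\RR$. Hence $\bP$ and $\bJ$ are invertible. By \eqref{eq:Y} and \eqref{eq:real}, $\Gamma_0$ is the upper left block of $\Gamma$.

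By \eqref{eq:dH}, the rows of $\bP$ and $\bP_m$ express the forms $d\mathrm H_\gamma$ in a common basis. Therefore the last $k$ columns of $\bP_m\bP^{-1}$ form $\bT$. On the other hand,
\[
\im(\bP_m\bP^{-1})=\im(\bP_m\bP^*)\,\Gamma^{-1}=(0\ \ 2\,\Id_k)\,\Gamma^{-1}.
\]
Thus $\frac12\im\bT$ is the lower right $k\times k$ block of $\Gamma^{-1}$. This block is positive definite, and its determinant is $\det\Gamma_0/\det\Gamma$ by Jacobi's formula for complementary minors. Since $\det\Gamma=|\det\bP|^2$, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:peak}
There is $c_0>0$ such that $\re\Psi(s)\ge c_0\min(|s|^2,|s|)$ for all $s\in\RR^{N-k}$.
\end{proposition}

\begin{proof}
The map $s\mapsto(Y_q(s))_q$ is injective on $\RR^{N-k}$, so it suffices to treat one tetrahedron. Let $\theta_1,\theta_2,\theta_3$ be its angles, indexed modulo $3$, and put $w_n=\theta_n+iy_n$. We prove the corresponding bound for
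\[
U(y)=\sum_n\re\big(\Lambda(w_n)-\Lambda(\theta_n)\big)\qquad\text{on the plane }y_1+y_2+y_3=0 .
\]
The derivative of the $n$-th summand is $\arg\sin w_n=\arctan(\cot\theta_n\tanh y_n)$. It tends exponentially fast to $\pm(\frac\pi2-\theta_n)$ as $y_n\to\pm\infty$. So $U$ differs by a bounded function from
\[
\sum_n\Big(\frac\pi2-\theta_n\Big)|y_n|=\frac12\sum_n\theta_n\big(|y_{n+1}|+|y_{n+2}|-|y_n|\big)\ge\frac{\min_n\theta_n}2\sum_n|y_n|,
\]
where the last step uses the triangle inequality. This gives the bound for large $y$, and it shows that $U$ attains its minimum.

At a critical point of $U$, the three numbers $\sin w_n$ have the same argument. The law of cosines
\[
2\cos w_n=\frac{\sin^2w_{n+1}+\sin^2w_{n+2}-\sin^2w_n}{\sin w_{n+1}\sin w_{n+2}}
\]
holds for complex angles with sum $\pi$, so each $\cos w_n$ is then real. Since $\im\cos w_n=-\sin\theta_n\sinh y_n$, this forces $y=0$. Hence $U(y)>0$ for $y\ne0$. Finally, the Hessian $\sum_n y_n^2\cot\theta_n$ of $U$ at $0$ is positive definite by \eqref{eq:real}. This gives the bound for small $y$.
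\end{proof}

\subsection{Regularity of the representation}
The next lemma plays no part in the analysis. It checks that the torsion is defined and that Theorem \ref{thm:MW} applies for every $\bxi$, a point left implicit in \cite{W}.

\begin{lemma}\label{lem:regular}
The hypotheses of Theorem \ref{thm:MW} hold for $X$ and $\bz$.
\end{lemma}

\begin{proof}
A manifold with an angle structure is hyperbolic (Casson; see \cite{FG}). The developing map of $\bz$ sends the two ends of any edge of the universal cover to distinct points, so they are distinct ideal vertices. They are then distinct parabolic fixed points of the discrete faithful representation, and the cross-ratios of these fixed points are shapes that realize it.

Suppose $\rho$ fixed a point of $\CC P^1$. By the five-term relation, $D(z_j)$ is the signed sum of the volumes of the cones from that point over the faces of $T_j$. These terms would cancel in pairs, whereas $\sum_jD(z_j)>0$. So $\rho$ is irreducible.

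View $\mathfrak g$ as the vector fields $(u_0+u_1x+u_2x^2)\partial_x$, and place an ideal vertex fixed by $\pi_1(\mathbb T_i)$ at $x=\infty$. The abelian group $\pi_1(\mathbb T_i)$ acts by affine maps, and there are two cases.
\begin{enumerate}
\item[(a)] Up to conjugation it acts by multiplications, not all trivial. Then $I_i=x\partial_x$.
\item[(b)] It acts by translations $x\mapsto x+c_\gamma$. Then $I_i=\partial_x$, and $c_{l_i}\neq0$ because the cusp triangles make $\mathbb T_i$ a Euclidean torus.
\end{enumerate}
Poincar\'e duality now gives $\dim H^1(M;\mathfrak g)\ge k$. To see that the $I_i\otimes l_i$ form a basis of $H_1(M;\mathfrak g)$, it therefore suffices to show that a cocycle $u$ is a coboundary whenever each $u(l_i)$ is Killing-orthogonal to $I_i$.

We claim that on each $\pi_1(\mathbb T_i)$ such a cocycle is cohomologous to one with $u_2=0$ and $u_1(l_i)=0$. In case (a), the hypothesis says that $u_1(l_i)=0$, and $u_2$ is a coboundary because a nontrivial character of $\mathbb Z^2$ has no cohomology. In case (b), the hypothesis says that $u_2(l_i)=0$. The relation $(\gamma-1)u(l_i)=(l_i-1)u(\gamma)$ gives $c_\gamma u_2(l_i)=c_{l_i}u_2(\gamma)$, so $u_2=0$. A multiple of the coboundary $\gamma\mapsto(c_\gamma^2-2c_\gamma x)\partial_x$ of $x^2\partial_x$ then removes $u_1(l_i)$.

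The claim says that, under the first-order deformation of $\rho$ defined by $u$, the ideal vertices can be moved equivariantly without changing the multipliers of the $l_i$. The resulting variation of the shapes preserves every $\mathrm H_e$ and every $\mathrm H_{l_i}$. It vanishes because $\bJ$ is invertible. So the vertices of each tetrahedron move by an infinitesimal M\"obius transformation, and it is the same one for adjacent tetrahedra. Hence $u$ is a coboundary.

Finally, the solutions of the edge equations near $\bz$ give a $k$-dimensional family of characters, since $\operatorname{tr}^2\rho(l_i)=4\cosh^2(\mathrm H_{l_i}/2)$. As $\dim H^1(M;\mathfrak g)=k$, a component containing this family has dimension $k$.
\end{proof}

\subsection{Laplace's method}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By Lemma \ref{lem:stirling}, uniformly in $s\in\RR^{N-k}$,
\[
\frac{\mathcal B(s)}{\mathcal B(0)}=\exp\Big(-\frac1\hbar\Psi(\sqrt\hbar\,s)+g(\sqrt\hbar\,s)+O(\hbar)\Big),
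\]
where $g(s)=\sum_q\big(h(\alpha(q)+i\pi Y_q(s))-h(\alpha(q))\big)$ is smooth and is $O(|s|)$ on all of $\RR^{N-k}$. By Proposition \ref{prop:peak}, the ratio is $O(e^{-c_0|s|/2})$ when $|s|\ge1$ and $\hbar$ is small. Its integral over $|s|>\hbar^{-1/6}$ is therefore smaller than any power of $\hbar$.

On the ball $|s|\le\hbar^{-1/6}$, Taylor's formula and \eqref{eq:taylor} give
\[
\frac{\mathcal B(s)}{\mathcal B(0)}=e^{-\frac\pi2s^\top\Gamma_0s}\Big(1+\sqrt\hbar\,P(s)+O\big(\hbar(1+|s|^6)\big)\Big),
\]
where $P$ is an odd polynomial of degree at most $3$. The odd term integrates to zero, so \eqref{eq:W} yields
\begin{equation}\label{eq:laplace}
W_\B(X,\alpha)=\mathcal B(0)\,\frac{d\,2^{(N-k)/2}}{\sqrt{\det\Gamma_0}}\,\big(1+O(\hbar)\big).
\end{equation}

It remains to evaluate the two factors. By Lemma \ref{lem:stirling},
\[
\log\mathcal B(0)=\Big(2-\frac1\hbar\Big)\frac{\Vol(M;\bl,\bxi)}\pi+\sum_q\Big(\frac{\alpha(q)}\pi-\frac12\Big)\sigma(q)+O(\hbar).
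\]
By Proposition \ref{prop:hess}, Lemma \ref{lem:regular} and Theorem \ref{thm:MW},
\[
\frac{d\,2^{(N-k)/2}}{\sqrt{\det\Gamma_0}}=\frac{\prod_j(2\im z_j'')^{1/2}\,|z_j|^{f_j''}\,|z_j''|^{-f_j}}{\sqrt{\det(\im\bT)\,|\Tor(M,\rho,\bl)|^2}}.
\]
Write $\sigma,\sigma',\sigma''$ for $\sigma(q_j),\sigma(q_j'),\sigma(q_j'')$, and recall that $f_j'=f(q_j')=1-f_j-f_j''$. By \eqref{eq:sines}, the logarithm of the $j$-th factor of the numerator is
\[
\tfrac12(\sigma-\sigma'+\sigma'')+f_j''(\sigma'-\sigma'')-f_j(\sigma-\sigma')
=(\tfrac12-f_j)\sigma+(\tfrac12-f_j')\sigma'+(\tfrac12-f_j'')\sigma''.
\]
Summing over $j$ and adding $\log\mathcal B(0)$ gives $\frac i\pi R-\frac1{\pi\hbar}\Vol(M;\bl,\bxi)+O(\hbar)$. This proves the theorem.
\end{proof}

\begin{remark}
As a check on the constant, take the two regular tetrahedra of the figure-eight knot complement. Here $d=2$ and $\Gamma_0=4\sqrt3$, so \eqref{eq:laplace} gives $W_\B\sim\frac2{\sqrt3}(2\sqrt3)^{-1/2}e^{(2-1/\hbar)\Vol(M)/\pi}$. This agrees with Theorem \ref{thm:asymp} and the known values $|\Tor|=\sqrt3/2$ and $\im\bT=2\sqrt3$, where $l_1$ is the meridian.
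\end{remark}

\end{document}
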